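\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\hr}{\widehat\rho}
\newcommand{\wt}{\widetilde}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Stochastic quantization of LCFT by convexity]{Stochastic quantization of Liouville conformal field theory by convexity}
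\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Oh, Robert, Tzvetkov and Wang on the Liouville quantum gravity measure of a closed surface and on its parabolic dynamics. (i) We construct the measure using one heat kernel estimate and the total mass of the Gaussian multiplicative chaos. (ii) We show, by Jensen's inequality and stationarity, that convergence of this total mass already forces the truncated dynamics to converge. No regularity estimate on the chaos and no compactness argument is needed for this. The proof also extends global well-posedness and invariance to all insertions satisfying the Seiberg bounds and, with classical facts on the chaos, to all $0<\be<2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Liouville action}
Let $(\M,g)$ be a closed, connected, orientable Riemannian surface, with volume measure $V$, distance $d$, Laplacian $\Delta$ and scalar curvature $\Rg$. Fix $\nu,\be>0$, distinct points $x_1,\dots,x_L\in\M$ (the punctures, $L\ge0$) and real weights $a_1,\dots,a_L$, and set $Q=\frac2\be+\frac\be2$. The Liouville quantum gravity (LQG) measure of Liouville conformal field theory (LCFT) is formally proportional to
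\[
\prod_{\ell=1}^Le^{a_\ell u(x_\ell)}\,e^{-S(u)}Du,\qquad
S(u)=\frac1{4\pi}\int_\M\big(|\nabla u|^2+Q\Rg u+4\pi\nu e^{\be u}\big)dV .
\]
Its stochastic quantization is the associated gradient flow, forced by a space-time white noise. Oh, Robert, Tzvetkov and Wang \cite{ORTW} constructed the measure and the flow on every such surface, and proved that the flow preserves the measure. Our purpose is to obtain both of their theorems by a more elementary argument.

\subsection{The LQG measure}
Let $\{\varphi_n\}_{n\ge0}$ be an orthonormal basis of $L^2=L^2(\M)$ with $-\Delta\varphi_n=\lambda_n^2\varphi_n$ and $0=\lambda_0<\lambda_1\le\cdots$. The Gaussian free field and its covariance are
\[
X=\sqrt{2\pi}\sum_{n\ge1}\frac{\zeta_n}{\lambda_n}\varphi_n,\qquad
K(x,y)=2\pi\sum_{n\ge1}\frac{\varphi_n(x)\varphi_n(y)}{\lambda_n^2},
\]
where the $\zeta_n$ are independent standard Gaussians. Fix $s<0$ and let $\mu$ be the law of $X$. We decompose $u\in H^s=H^s(\M)$ as $u=X+c$, where $c$ is the mean of $u$, and equip $H^s$ with the infinite measure $m=\mu\otimes dc$.

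Given a real $\psi\in\mathcal S(\R)$ with $\psi(0)=1$, set
\begin{equation}\label{PN}
P_N=\psi(-N^{-2}\Delta),\qquad \sigma_N=\log N+2\pi C_\psi ,
\end{equation}
with $C_\psi$ as in Lemma \ref{LEM:K}. We call $P_N=e^{N^{-2}\Delta}$ the heat regularization. The truncated LQG measure is the probability measure $\rho_N=\ZZ_N^{-1}R_N\,m$, where
\begin{equation}\label{RN}
R_N(u)=\Xi\exp\Big\{\sum_\ell\Big(a_\ell P_Nu(x_\ell)-\frac{a_\ell^2}2\sigma_N\Big)-\frac Q{4\pi}\jb{\Rg,u}-\nu\int_\M e^{\be P_Nu-\frac{\be^2}2\sigma_N}dV\Big\}
\end{equation}
and $\Xi=(V(\M)/\det'(-\Delta))^{1/2}$. We assume subcriticality and the Seiberg bounds:
\begin{equation}\label{A}
0<\be<2,\qquad \kappa:=\frac1\be\Big(\sum_\ell a_\ell-Q\chi(\M)\Big)>0,\qquad a_\ell<Q\ \text{ for all }\ell .
\end{equation}
Finally, let $h=\sum_\ell a_\ell K(x_\ell,\cdot)$ and $h_N=\sum_\ell a_\ell(P_N\otimes\Id)K(x_\ell,\cdot)$.

\begin{theorem}\label{THM:LQG}
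Assume \eqref{A}.

\noindent\textup{(i)} $\ZZ_N$ converges to some $\ZZ\in(0,\infty)$, and $\rho_N$ converges weakly on $H^s$ to a probability measure $\rho$, which is equivalent to the translate of $m$ by $h$.

\noindent\textup{(ii)} Neither $\ZZ$ nor $\rho$ depends on $\psi$.

\noindent\textup{(iii)} If $g=e^fg_0$ with $f\in C^\infty(\M)$, then for all $F\in C_b(H^s)$,
\[
\ZZ_g\int F\,d\rho_g=e^{\mathcal A}\,\ZZ_{g_0}\int F\big(u-\tfrac Q2f\big)\,d\rho_{g_0}(u),
\]
where
\[
\mathcal A=\frac{1+6Q^2}{96\pi}\int_\M\big(|\nabla_0f|^2+2\Rg_0f\big)dV_0-\sum_\ell\Big(\frac{Qa_\ell}2-\frac{a_\ell^2}4\Big)f(x_\ell).
\]
\end{theorem}

For $\be<\sqrt2$ and $a_\ell<2/\be$ this is \cite[Theorem 1.1]{ORTW}. The measure itself was first constructed, with circle averages, in \cite{DKRV,DRV,GRV}.

\begin{remark}
We have corrected three normalizations in the statement printed in \cite{ORTW}. The shift $h$ involves $2\pi$ times the Green's function. The partition functions must appear in (iii), as the case $F=1$ shows. The curvature term in $\mathcal A$ has coefficient $2$, as in \cite{GRV}.
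\end{remark}

\subsection{The stochastic dynamics}
Let $\xi$ be a space-time white noise on $(\Omega,\Prob)$, independent of the initial data. The Langevin equation of $\rho_N$ is
\begin{equation}\label{heat1}
\partial_t\wt u_N-\frac1{4\pi}\Delta\wt u_N+\frac Q{8\pi}\Rg+\frac{\nu\be}2P_Ne^{\be P_N\wt u_N-\frac{\be^2}2\sigma_N}=\frac12\sum_\ell a_\ell P_N\delta_{x_\ell}+\xi .
\end{equation}
Define a measure on $\M$, a potential and a smooth function by
\begin{equation}\label{VN}
\Theta_N(u)=e^{\be P_N(u+h_N)-\frac{\be^2}2\sigma_N}V,\qquad \V_N(u)=\nu\,\Theta_N(u)(\M),\qquad b=\frac{\sum_\ell a_\ell}{V(\M)}-\frac Q{4\pi}\Rg .
\end{equation}
The $L^2$-gradient of $\V_N$ is $\nabla\V_N=\nu\be P_N\Theta_N$. As in \cite{ORTW}, we work with $u_N=\wt u_N-h_N$, for which \eqref{heat1} reads
\begin{equation}\label{heat2}
\partial_tu_N-\frac1{4\pi}\Delta u_N+\frac12\nabla\V_N(u_N)=\frac b2+\xi,\qquad u_N(0)=u_0 .
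\end{equation}
The limit equation is
\begin{equation}\label{heat3}
\partial_tu-\frac1{4\pi}\Delta u+\frac{\nu\be}2\Theta(u)=\frac b2+\xi,\qquad u(0)=u_0 .
\end{equation}
Here $\Theta(u)$ is the weak limit of the measures $\Theta_N(u)$ for the heat regularization, along a fixed subsequence for which this limit exists $m$-almost everywhere; see Lemma \ref{LEM:Y}. Both equations are understood in Duhamel form. In \eqref{heat3} this includes the requirement that $\Theta(u(t))$ exist for almost every $t$, with total mass integrable in time.

The Liouville dynamics was first studied by Garban \cite{Gar}, on the sphere and the torus. For the massive model on the flat torus without punctures, the regime $\be<\sqrt2$ was treated in \cite{HKK1,ORW} and the regime $\be<2$ in \cite{HKK2}. Chevyrev and Hofstetter \cite{CH} recently allowed charges of both signs and any mass on the torus. These works, like \cite{ORTW}, estimate the chaos in a space of negative regularity and then solve a deterministic equation with this rough coefficient.

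\begin{theorem}\label{THM:GWP}
Assume \eqref{A} and let $T>0$.

\noindent\textup{(i)} Almost surely, \eqref{heat2} has a unique solution $u_N\in C([0,T];H^s)$ for every $N$ and every $u_0\in H^s$. There is a process $u$, independent of $\psi$, such that $u_N\to u$ in $C([0,T];H^s)$, in measure on every set of finite $m\otimes\Prob$-measure. For each fixed $c\in\R$ and $u_0=X+c$, the convergence holds in $\mu\otimes\Prob$-probability.

\noindent\textup{(ii)} Set $\wt u(t;\wt u_0)=u(t;\wt u_0-h)+h$. For all $t\ge0$ and $F\in C_b(H^s)$,
\[
\int\E\big[F(\wt u(t;\wt u_0))\big]d\rho(\wt u_0)=\int F\,d\rho .
\]
The solution of \eqref{heat1} with initial law $\rho_N$ converges in law in $C([0,T];H^s)$ to the process $\wt u$ with initial law $\rho$.

\noindent\textup{(iii)} For $m\otimes\Prob$-almost every $(u_0,\omega)$, the path $u$ solves \eqref{heat3}, and it is the only solution in $C([0,T];H^s)$.
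\end{theorem}

Parts (i) and (ii) contain \cite[Theorem 1.4]{ORTW}, which concerns the heat regularization and assumes in addition
\[
\be<\sqrt2,\qquad \be\max_\ell a_\ell<2,\qquad \be^2+2\be\max_\ell a_\ell<4 .
\]
The extension to \eqref{A} was predicted in \cite[Remark 1.7]{ORTW}. Part (iii) shows in particular that the limit is nontrivial.

\subsection{Outline of the proof}
We compare two truncated flows with the same data and the same noise. Since $\log\V_N$ is convex, their $L^2$ distance can only grow through the discrepancy $D=\log(\V_N/\V_{N'})$ between the potentials:
\[
\frac d{dt}\|u_N-u_{N'}\|_{L^2}^2\le\V_N(u_N)D(u_{N'})-\V_{N'}(u_{N'})D(u_N).
\]
Each of the four factors on the right depends on one solution at one time. We draw the data from the minimum of the two invariant measures, which has mass close to one. The law of each solution then stays below its own invariant measure, so the right-hand side is controlled by time-independent quantities. These tend to zero by the same facts on the real random variables $\V_N(X)$ that give Theorem \ref{THM:LQG}.

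This replaces the Besov estimates on the chaos, the Schauder and product estimates, the fractional chain rule and the compactness argument of \cite{ORTW}. In the construction of the measure we also dispense with semiclassical calculus, Molchan's recursion for negative moments and uniformization. For $\be<\sqrt2$ we quote nothing from \cite{ORTW} or from the theory of Gaussian multiplicative chaos (GMC). The classical facts that we use are listed in Subsection \ref{SUBS:tools}.

The closest idea in the literature is the theorem of Ambrosio, Savar\'e and Zambotti \cite{ASZ}, proved with Wasserstein gradient flows, that convergence of log-concave measures implies convergence in law of their Langevin dynamics. We do not use it, and we need the stronger convergence for a given noise. Invariant measures serve as a source of a priori bounds in \cite{Bou,DPD}. The Gamma law of the total mass is from \cite{DKRV}, and the gain of integrability of the chaos under the Gibbs measure is also exploited in \cite{HKK2}. Other borrowed ideas are credited where they occur.

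\begin{remark}
Our method requires approximations that preserve the truncated measures. It does not address the variant with mollified noise mentioned in \cite[Remark 1.5]{ORTW}, and it bypasses the regularity estimates of \cite[Proposition 1.8]{ORTW} without reproving them.
\end{remark}

Section \ref{SEC:back} contains the covariance estimates, Section \ref{SEC:GMC} the proof of Theorem \ref{THM:LQG}, and Section \ref{SEC:GWP} that of Theorem \ref{THM:GWP}. Two points that go beyond the theorems of \cite{ORTW} are left to the appendices: the range $\be\ge\sqrt2$ and the uniqueness in Theorem \ref{THM:GWP}\,(iii).

\section{Preliminaries}\label{SEC:back}

\subsection{Classical tools}\label{SUBS:tools}
Besides the Cameron--Martin theorem, we use the following facts.

\smallskip\noindent(T1) The kernel $p_t$ of $e^{t\Delta}$ is positive, tends to $V(\M)^{-1}$ uniformly and exponentially fast as $t\to\infty$, and satisfies
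\begin{equation}\label{pt}
p_t(x,y)=\frac1{4\pi t}e^{-d(x,y)^2/4t}+O(1)\qquad\text{on }(0,1]\times\M\times\M .
\end{equation}
This is the first term of the Minakshisundaram--Pleijel expansion, whose leading coefficient is $1+O(d(x,y)^2)$; see \cite[Chapter 2]{BGV}.

\smallskip\noindent(T2) The convolution $\int_0^te^{(t-t')\Delta/4\pi}\xi(dt')$ is almost surely in $C(\R_+;H^s)$; see \cite[Chapter 5]{DPZ}.

\smallskip\noindent(T3) If $E\in C^\infty(\R^k)$, $e^{-E}$ is integrable and the diffusion $dU=-\frac12\nabla E(U)dt+dB$ does not explode, then it preserves $e^{-E(U)}dU$; see \cite[Section 2.2]{Roy}.

\smallskip\noindent(T4) If $g=e^fg_0$, then $\Rg\,dV=(\Rg_0-\Delta_0f)dV_0$, and Polyakov's formula \cite{OPS} gives
\[
\Xi_g=\Xi_{g_0}\exp\Big(\frac1{96\pi}\int_\M\big(|\nabla_0f|^2+2\Rg_0f\big)dV_0\Big).
\]

\noindent(T5) For a convex $\Lambda\in C^1(\R^k)$ and the standard Gaussian measure,
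\begin{equation}\label{Maurey}
\E\big[e^{-\Lambda}\big]\,\E\big[e^{\Lambda-|\nabla\Lambda|^2}\big]\le1 .
\end{equation}
This is a case of Maurey's inequality \cite{Mau}. Indeed, convexity gives $\Lambda(x)-|\nabla\Lambda(x)|^2\le\Lambda(y)+\frac14|x-y|^2$, that is,
\[
e^{\Lambda(x)-|\nabla\Lambda(x)|^2-|x|^2/2}\,e^{-\Lambda(y)-|y|^2/2}\le e^{-|(x+y)/2|^2},
\]
and the Pr\'ekopa--Leindler inequality yields \eqref{Maurey}.

\subsection{The regularized Green's function}
Let $P_N$ be operators with smooth kernels such that $P_N1=1$ and $P_N\to\Id$ strongly on $L^2$, and let $\sigma_N\in C(\M)$. The covariance of $P_NX$ is $K_N=(P_N\otimes P_N)K$. Set $\wt K(x)=\lim_{y\to x}(K(x,y)+\log d(x,y))$; the next proof shows that this is a continuous function. We call $(P_N,\sigma_N)$ \emph{admissible} if:
\begin{itemize}
\item[(K1)] $K_N(x,y)=-\log(d(x,y)+N^{-1})+O(1)$, uniformly in $N,x,y$;
\item[(K2)] $K_N(x,y)\to K(x,y)$ for $x\ne y$, and $K_N(x,x)-\sigma_N(x)\to\wt K(x)$ uniformly;
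\item[(K3)] $(P_N\otimes\Id)K(x,\cdot)\to K(x,\cdot)$ in $L^2$ for every $x$.
\end{itemize}
Formulas \eqref{RN} and \eqref{VN} make sense for any such pair, with $\sigma_N(x_\ell)$ in the $\ell$-th insertion.

\begin{lemma}\label{LEM:K}
There is a constant $C_\psi$, depending only on $\psi$, for which \eqref{PN} is admissible.
\end{lemma}

\begin{proof}
For $0\le\tau\le1$, let $K^\tau=2\pi\int_\tau^\infty(p_t-V(\M)^{-1})dt$, so that $K^0=K$. By (T1) and dominated convergence, there is a continuous function $K^\circ$ on $\M\times\M$ such that, with $d=d(x,y)$,
\begin{equation}\label{Ktau}
K^\tau(x,y)=\int_\tau^1e^{-d^2/4t}\frac{dt}{2t}+K^\circ(x,y)+O(\tau).
\end{equation}
The integral is $-\log(d+\sqrt\tau)+O(1)$. It equals $-\frac12\log\tau$ when $d=0$. When $\tau=0$ it is $-\log d+\gamma_0+o(1)$ as $d\to0$, for a numerical constant $\gamma_0$. Hence $\wt K(x)=K^\circ(x,x)+\gamma_0$. Also $K(x,\cdot)\in L^2$, which gives (K3) since $(P_N\otimes\Id)K(x,\cdot)=P_N[K(x,\cdot)]$.

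We pass to a general multiplier by the density argument from Karamata's Tauberian theorem. We have $K_N=K^{N^{-2}}+2\pi S_N\eta_\psi$, where
\[
\eta_\psi(\lambda)=\frac{\psi(\lambda)^2-e^{-\lambda}}\lambda,\qquad S_N\eta(x,y)=N^{-2}\sum_{n\ge1}\eta(N^{-2}\lambda_n^2)\varphi_n(x)\varphi_n(y).
\]
Consider the Banach space of continuous $\eta$ on $[0,\infty)$ with $\eta(\lambda)=o(\lambda^{-2})$ at infinity, normed by $\|\eta\|=\sup(1+\lambda)^2|\eta(\lambda)|$. It contains $\eta_\psi$. Since $(1+\lambda)^{-2}=\int_0^\infty te^{-t(1+\lambda)}dt$ and $p_t(x,x)\les1+t^{-1}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{SN}
\|S_N\eta\|_{L^\infty}\le\|\eta\|\sup_xN^{-2}\int_0^\infty te^{-t}p_{t/N^2}(x,x)\,dt\les\|\eta\| .
\end{equation}
This proves (K1). Moreover,
\[
S_N\eta(x,y)\to0\ \text{ for }x\ne y,\qquad S_N\eta(x,x)\to\frac1{4\pi}\int_0^\infty\eta\ \text{ uniformly}.
\]
For $\eta(\lambda)=e^{-t\lambda}$ with $t>0$, this follows from \eqref{pt}. These exponentials span a dense subspace, by injectivity of the Laplace transform on measures, so \eqref{SN} gives the general case. Thus (K2) holds with $2\pi C_\psi=\frac12\int_0^\infty\eta_\psi-\gamma_0$.
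\end{proof}

\section{The total mass of the GMC and the LQG measure}\label{SEC:GMC}

In this section $(P_N,\sigma_N)$ is any admissible pair and $\E$ is the expectation under $\mu$. We write $\theta(\phi)=\int\phi\,d\theta$ for a measure $\theta$ on $\M$.

\subsection{Convergence of the total mass}
We begin with the chaos without punctures,
\[
\X_N(dx)=e^{\be P_NX(x)-\frac{\be^2}2K_N(x,x)}V(dx).
\]

\begin{lemma}\label{LEM:GMC}
Let $0<\be<2$.

\noindent\textup{(i)} For bounded Borel $\phi$, $\X_N(\phi)$ converges in $L^1(\mu)$. The limit is the same for all admissible pairs.

\noindent\textup{(ii)} For every ball $B$ and every $q>0$, $\sup_N\E[\X_N(B)^{-q}]<\infty$.
\end{lemma}

\begin{proof}
We assume $\be<\sqrt2$; see Appendix \ref{SEC:A} for the other values.

(i) We may take $\phi\ge0$. Let $(P_N',\sigma_N')$ be another admissible pair, possibly the same. Then
\[
\E\big[\X_N(\phi)\X'_{N'}(\phi)\big]=\iint\phi(x)\phi(y)e^{\be^2(P_N\otimes P'_{N'})K(x,y)}dV(x)dV(y).
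\]
Let $J<\infty$ be the same integral with $\be^2K$ in the exponent. Since $(P_N\otimes P'_{N'})K\to K$ in $L^2(\M\times\M)$ as $N,N'\to\infty$, Fatou's lemma shows that the lower limit is at least $J$. By (K1), (K2) and dominated convergence, both $\E[\X_N(\phi)^2]$ and $\E[\X'_{N'}(\phi)^2]$ tend to $J$. Hence $\E|\X_N(\phi)-\X'_{N'}(\phi)|^2\to0$.

(ii) We use a form of Talagrand's convexity argument for lower tails of partition functions; see \cite{LX} for references and recent refinements. The function $\Lambda=q\log\X_N(B)$ is convex in the variables $\zeta_n$, and
\[
|\nabla\Lambda|^2=\frac{q^2\be^2I_N}{\X_N(B)^2},\qquad I_N=\iint_{B\times B}K_N\,d\X_N\,d\X_N\ge0 .
\]
Apply \eqref{Maurey} with $\zeta_n$ set to zero for $n>k$, and let $k\to\infty$. Fatou's lemma gives
\begin{equation}\label{neg}
\E\big[\X_N(B)^{-q}\big]\;\E\Big[\X_N(B)^qe^{-q^2\be^2I_N/\X_N(B)^2}\Big]\le1 .
\end{equation}
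We have $\E\X_N(B)=V(B)$, while $\E[\X_N(B)^2]$ and $\E I_N=\iint_{B\times B}K_Ne^{\be^2K_N}$ are bounded by (K1). By the Paley--Zygmund and Markov inequalities, there are $C,\delta>0$, independent of $N$, such that $\X_N(B)\ge V(B)/2$ and $I_N\le C$ hold together with probability at least $\delta$. So the second factor in \eqref{neg} is bounded below.
\end{proof}

We now add the punctures. Set $Y_N=\V_N(X)$.

\begin{lemma}\label{LEM:Y}
For $\phi\in C(\M)$, $\Theta_N(X)(\phi)$ converges in probability, and the limit is the same for all admissible pairs. The limit $Y$ of $Y_N$ is almost surely positive, and
\[
Y_N^{-\kappa}\to Y^{-\kappa},\qquad\log Y_N\to\log Y\qquad\text{in }L^q(\mu)\text{ for all }q<\infty .
\]
\end{lemma}

Applying this to a countable dense set of functions $\phi$ gives the subsequence used to define $\Theta$ in \eqref{heat3}.

\begin{proof}
Since $P_Nh_N=\sum_\ell a_\ell K_N(x_\ell,\cdot)$, (K1) and (K2) give $\Theta_N(X)=H_N\X_N$ with deterministic weights satisfying
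\[
H_N\asymp\prod_\ell\big(d(x_\ell,\cdot)+N^{-1}\big)^{-\be a_\ell},\qquad H_N\to H=e^{\be h+\frac{\be^2}2\wt K}\ \text{ off the punctures}.
\]
If $\phi$ vanishes near the punctures, then $\E|\X_N(\phi H_N-\phi H)|\le\|\phi(H_N-H)\|_{L^1}\to0$. So $\Theta_N(X)(\phi)$ converges in $L^1(\mu)$ by Lemma \ref{LEM:GMC}\,(i). Near the punctures, we claim that for some $p\in(0,1]$ and $\delta>0$,
\begin{equation}\label{punc}
\E\big[\Theta_N(X)(B(x_\ell,r))^p\big]\les(r+N^{-1})^\delta\qquad\text{when }r+N^{-1}\text{ is small}.
\end{equation}
This gives the convergence in probability for all $\phi$, and $\sup_N\E Y_N^p<\infty$. Moreover $Y_N\gtrsim\X_N(B)$ for a ball $B$ away from the punctures, so all negative moments of $Y_N$ are bounded. The lemma then follows by uniform integrability.

If all $a_\ell<2/\be$, as in \cite{ORTW}, then \eqref{punc} holds with $p=1$ by integrating $H_N$. In general we combine a fractional moment with a change of measure, in the manner of \cite{DGLT}. Let $B=B(x_\ell,r)$ with $r\ge N^{-1}$, and let $Z$ be the average of $P_NX$ over $B$. By (K1), both $\E Z^2$ and $\E[ZP_NX(x)]$, $x\in B$, equal $\log\frac1r+O(1)$. For $0<p<1$ and $\alpha=(1-p)\be$, H\"older's inequality gives
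\begin{align*}
\E\big[\X_N(B)^p\big]&\le\E\big[\X_N(B)e^{-\alpha Z}\big]^p\,\E\big[e^{p\be Z}\big]^{1-p}\\
&\les r^{p(2+\alpha\be-\alpha^2/2)-(1-p)p^2\be^2/2}=r^{p\be(Q-p\be/2)} .
\end{align*}
The set $A_r=\{r/2<d(x_\ell,\cdot)+N^{-1}\le r\}\subset B(x_\ell,r)$ is empty unless $r\ge N^{-1}$, and $H_N\les r^{-\be a_\ell}$ on it for small $r$. Hence $\E[\Theta_N(X)(A_r)^p]\les r^{p\be(Q-a_\ell-p\be/2)}$. As $a_\ell<Q$, the exponent is positive for small $p$. Summing over dyadic $r$ and using the subadditivity of $y\mapsto y^p$ proves \eqref{punc}.
\end{proof}

\subsection{Convergence of the truncated measures}
The Gibbs measure of \eqref{heat2} is the probability measure
\[
\hr_N=\widehat\ZZ_N^{-1}e^{\jb{b,u}-\V_N(u)}\,m .
\]
Note that $\V_N(X+c)=e^{\be c}Y_N$. We set $\V(X+c)=e^{\be c}Y$ and define $\hr$ and $\widehat\ZZ$ from $\V$ in the same way. The convergence of the dynamics will rest on the next statement alone.

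\begin{proposition}\label{PROP:static}
These measures are well defined, $\widehat\ZZ_N\to\widehat\ZZ\in(0,\infty)$, and:

\noindent\textup{(i)} $\hr_N\to\hr$ in total variation, and $\hr$ is equivalent to $m$;

\noindent\textup{(ii)} $\|\V_N\|_{L^2(\hr_N)}^2=\|\V\|_{L^2(\hr)}^2=\kappa(\kappa+1)$;

\noindent\textup{(iii)} $\|\log(\V_N/\V_{N'})\|_{L^2(\hr_N)}\to0$ as $N,N'\to\infty$, even if $\V_{N'}$ is built from another admissible pair.
\end{proposition}

\begin{proof}
By the Gauss--Bonnet theorem, $\jb{b,X+c}=\jb{b,X}+\kappa\be c$. As in \cite{DKRV}, the substitution $\tau=e^{\be c}Y_N$ gives, for $A\ge0$,
\[
\int A(X,\V_N)e^{\jb{b,u}-\V_N}dm=\frac1\be\,\E\Big[e^{\jb{b,X}}Y_N^{-\kappa}\int_0^\infty A(X,\tau)\tau^{\kappa-1}e^{-\tau}d\tau\Big],
\]
and likewise for $\V$. Taking $A=1$ and using Lemma \ref{LEM:Y}, we get $\widehat\ZZ_N\to\widehat\ZZ\in(0,\infty)$. The densities converge locally in measure to a positive limit, so Scheff\'e's lemma gives (i). The formula also shows that under $\hr_N$ the variable $\V_N$ has the Gamma law with parameter $\kappa$, whence (ii), and that the law of $X$ has a density bounded in $L^2(\mu)$. Since $\V_N/\V_{N'}=Y_N/Y_{N'}$, the norm in (iii) is $O(\|\log Y_N-\log Y_{N'}\|_{L^4(\mu)})$, which tends to zero.
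\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:LQG}]
The covariance of $X$ with $\sum_\ell a_\ell P_NX(x_\ell)$ is $h_N$. By the Cameron--Martin theorem,
\begin{equation}\label{CM}
\int FR_N\,dm=\Xi\,e^{\Gamma_N}\widehat\ZZ_N\int F(u+h_N)\,d\hr_N(u),
\end{equation}
where
\[
\Gamma_N=\frac12\sum_{k,\ell}a_ka_\ell K_N(x_k,x_\ell)-\frac12\sum_\ell a_\ell^2\sigma_N(x_\ell)-\frac Q{4\pi}\jb{\Rg,h_N}.
\]
By (K2) and (K3), $h_N\to h$ in $L^2$ and $\Gamma_N$ has a finite limit independent of the pair. Proposition \ref{PROP:static} now gives (i) and (ii) for all admissible pairs, with $\rho$ the translate of $\hr$ by $h$.

For (iii), we show that the heat regularization $P_N$ of $g$ can also serve for $g_0$. The Dirichlet energy is conformally invariant, so the two free fields have the same law modulo constants. Hence $m$ is the same for both metrics. Moreover, subtracting from $X$ its $V_0$-average shows that $K_{g_0}(x,y)=K_g(x,y)-k(x)-k(y)$ for a smooth $k$. Since $d_g(x,y)/d_{g_0}(x,y)\to e^{f(x)/2}$ as $y\to x$, we get $\wt K_{g_0}=\wt K_g-2k-f/2$. By Lemma \ref{LEM:K} for $g$, the pair $(P_N,\sigma_N^0)$ is therefore admissible for $g_0$, where
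\[
\sigma_N^0=\sigma_N+\frac Q\be P_Nf-\frac2{\be^2}f=\sigma_N+\frac f2+o(1).
\]
Let $R_N^0$ be its density \eqref{RN} for $g_0$. We chose $\sigma^0_N$ so that the last integrals in $R_N(u-\frac Q2f)$ and in $R_N^0(u)$ coincide. Comparing the other terms by (T4), we find
\begin{align*}
\log\frac{R_N(u-\frac Q2f)}{R_N^0(u)}&=\log\frac{\Xi_g}{\Xi_{g_0}}-\sum_\ell\Big(\frac{Qa_\ell}2-\frac{a_\ell^2}4\Big)f(x_\ell)+o(1)\\
&\quad+\frac Q{4\pi}\jb{\Delta_0f,u}_0+\frac{Q^2}{8\pi}\int_\M\big(|\nabla_0f|^2+\Rg_0f\big)dV_0,
\end{align*}
where $o(1)$ does not depend on $u$. Replacing $u$ by $u-\frac Q2f$ in $\int FR_N\,dm$ produces the Cameron--Martin factor
\[
\exp\Big(-\frac Q{4\pi}\jb{\Delta_0f,u}_0-\frac{Q^2}{16\pi}\int_\M|\nabla_0f|^2dV_0\Big).
\]
Thus $\int FR_N\,dm=e^{\mathcal A+o(1)}\int F(u-\frac Q2f)R_N^0(u)\,dm$, and we let $N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{THM:GWP}}\label{SEC:GWP}

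From now on $(P_N,\sigma_N)$ is given by \eqref{PN}, and $\E$ is the expectation under $\Prob$.

\subsection{The truncated dynamics}
Let $\Psi$ be the solution of \eqref{heat2} without the term $\nabla\V_N$. By (T2), almost surely $\Psi\in C(\R_+;H^s)$ for all $u_0\in H^s$.

\begin{lemma}\label{LEM:inv}
Almost surely, \eqref{heat2} has a unique global solution for every $u_0\in H^s$. The measure $\hr_N$ is invariant.
\end{lemma}

\begin{proof}
The map $\nabla\V_N:H^s\to H^j$ is Lipschitz on bounded sets for every $j$. So there is a unique maximal solution, and $v=u_N-\Psi$ is $C^1$ in time with values in $C^\infty(\M)$. Since $\V_N$ is convex and positive,
\begin{equation}\label{apriori}
\frac d{dt}\|v\|_{L^2}^2\le\jb{\nabla\V_N(u_N),\Psi-u_N}\le\V_N(\Psi),
\end{equation}
and the solution is global.

Let $\Pi_k$ be the projection onto the span of $\varphi_0,\dots,\varphi_k$, and replace $\V_N$ by $\V_N\circ\Pi_k$. The solution is again global, and \eqref{apriori} bounds it uniformly in $k$. Jensen's inequality gives $\V_N(\Pi_k(X+c))\ge C_Ne^{\be c}$ with $C_N>0$. Since $\kappa>0$, the densities $e^{\jb{b,u}-\V_N(\Pi_ku)}$ thus have a common majorant in $L^1(m)$.

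The modes $n\le k$ solve the equation in (T3) with $E(U)=\frac1{4\pi}\|\nabla U\|_{L^2}^2-\jb{b,U}+\V_N(U)$. The other modes are independent Ornstein--Uhlenbeck processes. Hence the product measure $e^{\jb{b,u}-\V_N(\Pi_ku)}m$ is invariant. As $k\to\infty$, $P_N\Pi_k\to P_N$ in operator norm from $H^s$ to $H^2$. So the drifts converge uniformly on bounded subsets of $H^s$, and the solutions converge pathwise by Gronwall's lemma. Dominated convergence gives the invariance of $\hr_N$.
\end{proof}

\subsection{Convergence of the dynamics}
On $C([0,T];L^2)\cap L^2([0,T];H^1)$ we use the norm
\[
\|w\|_T^2=\sup_{t\le T}\Big(\|w(t)\|_{L^2}^2+\frac1{2\pi}\int_0^t\|\nabla w(t')\|_{L^2}^2dt'\Big).
\]

\begin{lemma}\label{LEM:key}
Let $u_N$ and $u_{N'}$ solve \eqref{heat2} with the same noise and with initial data differing by a constant. Set $w=u_N-u_{N'}$ and $D=\log(\V_N/\V_{N'})$. Then
\begin{equation}\label{key}
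\|w\|_T^2\le\|w(0)\|_{L^2}^2+\int_0^T\Big(\V_N(u_N)|D(u_{N'})|+\V_{N'}(u_{N'})|D(u_N)|\Big)dt .
\end{equation}
The two equations may use different multipliers $\psi$.
\end{lemma}

\begin{proof}
The noise cancels, so $w$ is $C^1$ in time with values in $C^\infty(\M)$, and
\[
\frac d{dt}\|w\|_{L^2}^2+\frac1{2\pi}\|\nabla w\|_{L^2}^2=\jb{\nabla\V_N(u_N),-w}+\jb{\nabla\V_{N'}(u_{N'}),w}.
\]
Put $A=\V_N(u_N)$ and $A'=\V_{N'}(u_{N'})$. Jensen's inequality for the probability measure $\theta=\nu A^{-1}\Theta_N(u_N)$ gives
\[
\jb{\nabla\V_N(u_N),-w}=A\,\theta(-\be P_Nw)\le A\log\theta\big(e^{-\be P_Nw}\big)=A\log\frac{\V_N(u_{N'})}A=AD(u_{N'})+A\log\frac{A'}A .
\]
In the same way, $\jb{\nabla\V_{N'}(u_{N'}),w}\le-A'D(u_N)+A'\log(A/A')$. The two logarithmic terms add up to $-(A-A')(\log A-\log A')\le0$. It remains to integrate in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:GWP}\,\textup{(i)}]
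Start both solutions from the same $u_0$, distributed according to the measure $\hr_N\wedge\hr_{N'}$ whose density is the minimum of the two densities. By Lemma \ref{LEM:inv}, at each time the distribution of $u_N(t)$ is at most $\hr_N$ and that of $u_{N'}(t)$ is at most $\hr_{N'}$. Integrating \eqref{key} and using the Cauchy--Schwarz inequality and Proposition \ref{PROP:static}\,(ii), we obtain
\begin{equation}\label{main}
\int\E\|u_N-u_{N'}\|_T^2\,d(\hr_N\wedge\hr_{N'})\le T\sqrt{\kappa(\kappa+1)}\,\Big(\|D\|_{L^2(\hr_N)}+\|D\|_{L^2(\hr_{N'})}\Big).
\end{equation}
By Proposition \ref{PROP:static}, as $N,N'\to\infty$ the right-hand side tends to zero and $\hr_N\wedge\hr_{N'}\to\hr$ in total variation. So $u_N-\Psi$ is Cauchy for $\|\cdot\|_T$ in $\hr\otimes\Prob$-probability. This defines $u\in C([0,T];H^s)$, consistently in $T$, and \eqref{main} for two multipliers shows that $u$ does not depend on $\psi$. Since $\hr$ is equivalent to $m$, the convergence holds in measure on all sets of finite $m\otimes\Prob$-measure.

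It remains to treat each fixed $c$. By \eqref{key} with $N=N'$,
\[
\|u_N(\cdot\,;X+c)-u_N(\cdot\,;X+c')\|_T\le V(\M)^{1/2}|c-c'| .
\]
Take a subsequence that converges $m\otimes\Prob$-almost everywhere. For almost every $(X,\omega)$, it converges for almost every $c$, hence for every $c$, and the limit $u$ obeys the same Lipschitz bound. The functions $c\mapsto\int\E[1\wedge\|u_N-u\|_T]\,d\mu$ are then uniformly Lipschitz and tend to zero in $L^1_{\rm loc}(\R)$. They therefore tend to zero at every point.
\end{proof}

\subsection{Invariance and the limit equation}

\begin{proof}[Proof of Theorem \ref{THM:GWP}\,\textup{(ii)}]
We have $u_N\to u$ in $\hr\otimes\Prob$-probability, $\hr_N\to\hr$ in total variation and $h_N\to h$ in $L^2$. Hence the law of $\wt u_N=u_N+h_N$ under $\hr_N\otimes\Prob$ converges weakly on $C([0,T];H^s)$ to the law of $u+h$ under $\hr\otimes\Prob$. By Lemma \ref{LEM:inv} and \eqref{CM}, $\wt u_N(t)$ has law $\rho_N$ for every $t$. So $u(t)+h$ has law $\rho$.
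\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:GWP}\,\textup{(iii)}]
Uniqueness is proved in Appendix \ref{SEC:B}; here we check the equation. Under $\hr\otimes\Prob$, each $u(t)$ has law $\hr$. So $\Theta(u(t))$ exists for almost every $t$, and its mass $\nu^{-1}\V(u(t))$ is positive and integrable in time.

Fix $n$ and let $F_N=\Theta_N(\cdot)(P_N\varphi_n)$ and $F=\Theta(\cdot)(\varphi_n)$. Then $F_N\to F$ in $\hr$-probability and $|F_N|\les\V_N$. Let $G\in C_b(H^s)$. By Proposition \ref{PROP:static}, the law of $F_N-G$ under $\hr_N$ converges to that of $F-G$ under $\hr$, with bounded second moments. Thus $\|F_N-G\|_{L^1(\hr_N)}\to\|F-G\|_{L^1(\hr)}$. Insert $G(u_N)$ and $G(u)$ between $F_N(u_N)$ and $F(u)$. The invariance of $\hr_N$ and $\hr$ and the continuity of $G$ give
\[
\limsup_{N\to\infty}\int\E\int_0^T|F_N(u_N)-F(u)|\,dt\,d(\hr_N\wedge\hr)\le2T\|F-G\|_{L^1(\hr)} .
\]
The right-hand side can be made arbitrarily small, so $F_N(u_N)\to F(u)$ in $L^1([0,T])$ in probability. We can therefore pass to the limit in the Duhamel formula for \eqref{heat2}, tested against each $\varphi_n$. This gives \eqref{heat3}.
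\end{proof}

\appendix

\section{The range $\sqrt2\le\be<2$}\label{SEC:A}

The condition $\be<\sqrt2$ was used only in Lemma \ref{LEM:GMC}. For $\be<2$, that lemma follows from two known results on time-independent GMC.

\smallskip\noindent(G1) \emph{Moment bounds} (\cite{Kah,RoV}; see \cite[Section 2]{RV}). Let $Z_N$ be continuous centred Gaussian fields on a bounded planar domain, with covariances at most $-\log(|x-y|+N^{-1})+C$. Let $M_N=\int_Be^{\be Z_N-\frac{\be^2}2\E Z_N^2}dx$, where $B$ is a disc of small radius $r$. Then $\sup_N\E M_N^{-q}<\infty$ for all $q>0$, and
\[
\sup_N\E M_N^p\les r^{2+(p-1)(2-\be^2p/2)}\qquad\text{for }1<p<4/\be^2 .
\]
These are the bounds for the exactly scale invariant field, transferred by Kahane's convexity inequality.

\smallskip\noindent(G2) \emph{Approximation} (\cite[Theorem 3 and Corollary 5]{Sha}). Let $Z$ be a centred Gaussian field on a finite measure space, with a square integrable covariance kernel. Let $A_N$ be bounded operators from its Cameron--Martin space to $L^2$ that converge strongly to the inclusion. Suppose that the covariance kernels of the fields $A_NZ$ are square integrable and converge in measure to that of $Z$, and that the total masses of the measures $e^{A_NZ-\frac12\E(A_NZ)^2}$ are uniformly integrable. Then the integral of any bounded function against these measures converges in $L^1$, and the limit does not depend on $(A_N)$.

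\smallskip
By (K1), we may apply (G1) to $P_NX$ in finitely many charts. This gives Lemma \ref{LEM:GMC}\,(ii) and the uniform integrability of $\X_N(\M)$. Then (G2), with $Z=\be X$ and $A_N=P_N$, gives Lemma \ref{LEM:GMC}\,(i).

\section{Uniqueness for the limit equation}\label{SEC:B}

Here $P_N$ is the heat regularization. We use the sign of the remainder as in \cite{ORW,ORTW}, and then an inequality of Kato type, in the spirit of \cite{HKK2,CH}.

\smallskip\noindent\textbf{Step 1: a bound on the chaos.}
There are $p>1$ and $\delta>0$ such that $\E_\mu[\X_N(B(x,r))^p]\les r^{2+\delta}$, uniformly in $N$ and $x$. For $\be<\sqrt2$, (K1) gives this with $p=2$ and $\delta=2-\be^2$. In general we use (G1). Let $O$ be an open set whose closure avoids the punctures. Fatou's lemma and a covering of $\M$ by $\les r^{-2}$ balls give
\[
\E_\mu\sup_x\Theta(X)\big(O\cap B(x,r)\big)\les r^{\delta/p}.
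\]
Summing over dyadic $r$, we get for small $\eps>0$
\[
\E_\mu J_O(\Theta(X))<\infty,\qquad J_O(\theta):=\sup_x\int_Od(x,y)^{-2\eps}\theta(dy).
\]
By \eqref{punc}, $\Theta(X)$ almost surely has no atoms at the punctures.

For $u_0=X+c$ we can write $\Psi=\Psi_0+z$, where $\Psi_0(t)$ has law $\mu$ for every $t$ and $z$ is continuous on $[0,T]\times\M$. So the following holds $m\otimes\Prob$-almost everywhere. The measure $\theta_t:=\Theta(\Psi(t))=e^{\be z(t)}\Theta(\Psi_0(t))$ exists and does not charge the punctures for almost every $t$. Moreover $t\mapsto J_O(\theta_t)$ is in $L^1([0,T])$, for all $O$ in a sequence exhausting the complement of the punctures. The rest of the argument is deterministic.

\smallskip\noindent\textbf{Step 2: the form of the nonlinearity.}
Let $u$ be any solution of \eqref{heat3}. Then $v=u-\Psi$ is given by
\[
v(t,x)=-\frac{\nu\be}2\int_0^t\int_\M p_{(t-t')/4\pi}(x,y)\,\Theta(u(t'))(dy)\,dt' .
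\]
In particular $v(t)\in L^1(\M)$ and $v\le0$. Since $\Theta_N(u)=e^{\be P_Nv}\Theta_N(\Psi)$, we get $\Theta(u(t))\le\theta_t$.

By \eqref{pt}, $p_\tau(x,y)\les\tau^{\eps-1}d(x,y)^{-2\eps}$ for bounded $\tau$. For almost every $t$, the integral $\int_0^t(t-t')^{\eps-1}J_O(\theta_{t'})dt'$ is finite, and dominated convergence shows that the contribution of $y\in O$ to $v(t)$ is continuous. The contribution of $y\notin O$ is continuous on $O$, because the heat kernel is bounded away from the diagonal. Thus, for almost every $t$, $v(t)$ is continuous off the punctures, and $P_Nv(t)\to v(t)$ locally uniformly there. Consequently
\begin{equation}\label{shift}
\Theta(u(t))=e^{\be v(t)}\theta_t\qquad\text{for almost every }t .
\end{equation}

\smallskip\noindent\textbf{Step 3: monotonicity.}
Let $u=\Psi+v$ and $u'=\Psi+v'$ be two solutions. Set $w=v-v'$ and $\Phi(y)=\sqrt{1+y^2}-1$. Apply $P_N$ to the equation for $w$ and test against $\Phi'(P_Nw)$. Since $\Phi''\ge0$, \eqref{shift} gives
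\[
\int_\M\Phi(P_Nw(t))\,dV\le-\frac{\nu\be}2\int_0^t\int_\M P_N\big[\Phi'(P_Nw)\big]\big(e^{\be v}-e^{\be v'}\big)d\theta_{t'}\,dt' .
\]
The function $P_N[\Phi'(P_Nw)]$ is bounded by one and, for almost every time, converges to $\Phi'(w)$ off the punctures. Letting $N\to\infty$ and using $\Phi'(v-v')(e^{\be v}-e^{\be v'})\ge0$, we obtain $\int_\M\Phi(w(t))dV\le0$. Hence $u=u'$. \qed

\begin{thebibliography}{99}

\bibitem{ASZ} L.~Ambrosio, G.~Savar\'e, L.~Zambotti, \emph{Existence and stability for Fokker--Planck equations with log-concave reference measure}, Probab. Theory Related Fields 145 (2009), 517--564.

\bibitem{BGV} N.~Berline, E.~Getzler, M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{Bou} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{CH} I.~Chevyrev, M.~Hofstetter, \emph{Langevin dynamics for weighted exponential models in the $L^1$ regime}, arXiv:2612.07704.

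\bibitem{DPD} G.~Da Prato, A.~Debussche, \emph{Strong solutions to the stochastic quantization equations}, Ann. Probab. 31 (2003), 1900--1916.

\bibitem{DPZ} G.~Da Prato, J.~Zabczyk, \emph{Stochastic equations in infinite dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DKRV} F.~David, A.~Kupiainen, R.~Rhodes, V.~Vargas, \emph{Liouville quantum gravity on the Riemann sphere}, Comm. Math. Phys. 342 (2016), 869--907.

\bibitem{DRV} F.~David, R.~Rhodes, V.~Vargas, \emph{Liouville quantum gravity on complex tori}, J. Math. Phys. 57 (2016), 022302.

\bibitem{DGLT} B.~Derrida, G.~Giacomin, H.~Lacoin, F.~L.~Toninelli, \emph{Fractional moment bounds and disorder relevance for pinning models}, Comm. Math. Phys. 287 (2009), 867--887.

\bibitem{Gar} C.~Garban, \emph{Dynamical Liouville}, J. Funct. Anal. 278 (2020), 108351.

\bibitem{GRV} C.~Guillarmou, R.~Rhodes, V.~Vargas, \emph{Polyakov's formulation of $2d$ bosonic string theory}, Publ. Math. IH\'ES 130 (2019), 111--185.

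\bibitem{HKK1} M.~Hoshino, H.~Kawabi, S.~Kusuoka, \emph{Stochastic quantization associated with the $\exp(\Phi)_2$-quantum field model driven by space-time white noise on the torus}, J. Evol. Equ. 21 (2021), 339--375.

\bibitem{HKK2} M.~Hoshino, H.~Kawabi, S.~Kusuoka, \emph{Stochastic quantization associated with the $\exp(\Phi)_2$-quantum field model driven by space-time white noise on the torus in the full $L^1$-regime}, Probab. Theory Related Fields 185 (2023), 391--447.

\bibitem{Kah} J.-P.~Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec 9 (1985), 105--150.

\bibitem{LX} Z.~Liu, Z.~Xie, \emph{Moments comparison inequalities for critical 2d stochastic heat flow, polymers and GMC}, arXiv:2609.12820.

\bibitem{Mau} B.~Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. 1 (1991), 188--197.

\bibitem{ORTW} T.~Oh, T.~Robert, N.~Tzvetkov, Y.~Wang, \emph{Stochastic quantization of Liouville conformal field theory}, arXiv:2004.04194.

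\bibitem{ORW} T.~Oh, T.~Robert, Y.~Wang, \emph{On the parabolic and hyperbolic Liouville equations}, Comm. Math. Phys. 387 (2021), 1281--1351.

\bibitem{OPS} B.~Osgood, R.~Phillips, P.~Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. 80 (1988), 148--211.

\bibitem{RV} R.~Rhodes, V.~Vargas, \emph{Gaussian multiplicative chaos and applications: a review}, Probab. Surv. 11 (2014), 315--392.

\bibitem{RoV} R.~Robert, V.~Vargas, \emph{Gaussian multiplicative chaos revisited}, Ann. Probab. 38 (2010), 605--631.

\bibitem{Roy} G.~Royer, \emph{An initiation to logarithmic Sobolev inequalities}, SMF/AMS Texts and Monographs 14, 2007.

\bibitem{Sha} A.~Shamov, \emph{On Gaussian multiplicative chaos}, J. Funct. Anal. 270 (2016), 3224--3261.

\end{thebibliography}

\end{document}
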